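# Logarithmic convergence of the myopic knowledge gradient strategy for Bayesian optimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how fast the knowledge gradient strategy locates the maximum of a Gaussian process on a cube from noisy observations. The strategy is known to be consistent, but its rate of convergence has remained open. We show that for every Hölder continuous prior, the expected simple regret after $T$ trials is $O(\log\log T/\sqrt{\log T})$. We then show that logarithmic convergence is the true behaviour. For Matérn priors of smoothness $\nu>2$, in every dimension and at every positive noise level, the expected regret is at least a negative power of $\log T$. For $\nu>1$, the probability of missing the maximum by a fixed amount is $\exp(-\Theta(\sqrt{\log T}))$. Hence the one-step Bayes optimal strategy has no polynomial rate, although a fixed grid of trials has one. The proofs compare the gain available at the main mode of the posterior mean with the gain available at secondary modes.

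## 1. Introduction

We work in the framework of Bayesian optimization with noisy observations. An unknown function $f$ on $\mathsf X=[0,1]^d$ is modelled as a Gaussian process. Trial $t$ yields $Y_t=f(X_t)+\sigma\varepsilon_t$, where $\sigma>0$, the $\varepsilon_t$ are independent standard normal variables, and the placement $X_t$ may depend on the earlier trials. After $T$ trials, one reports a maximizer $\hat x_T$ of the posterior mean $\mu_T$. The simple regret and its expectation are
$$\Delta_T=\max f-f(\hat x_T),\qquad R_T=\mathrm E\,\Delta_T .$$
The *knowledge gradient* strategy places each trial as if it were the last, by maximizing
$$\mathrm{KG}_t(x)=\mathrm E_t\big(\max\mu_{t+1}\mid X_{t+1}=x\big)-\max\mu_t .$$
This criterion goes back to Mockus et al. [12]. It was developed by Frazier, Powell and Dayanik [5, 6] and, for continuous domains, by Scott, Frazier and Powell [15].

Earlier rate results concern finitely many independent alternatives. There, every alternative receives a positive proportion of the trials (Ryzhov [14]; see Li and Gao [11] for finite-time bounds). For continuous domains, Bect, Bachoc and Ginsbourger [2] proved the following.

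**Theorem 1.1** ([2]). *If $f$ has continuous paths and each placement maximizes the knowledge gradient, then $\Delta_T\to0$ almost surely and in $L^1$.*

As those authors point out, consistency also holds for any dense deterministic design, so it gives no reason to prefer the myopic strategy. They leave the rate of convergence as an open problem. Rates are available for other strategies. For example, the bounds of Iwazaki [8] and Zheng [19] for upper confidence bound rules give simple regret $T^{-1/2}$, up to logarithms, under smooth priors. Takeno [18] is a recent study of regret guarantees for one-step lookahead methods. To our knowledge, no upper or lower rate has been proved for the knowledge gradient strategy itself in the present setting.

We show that the rate is logarithmic. For Matérn priors with $\nu>2$, every fixed $u>0$ and all large $T$,
$$\frac{c}{(\log T)^{\kappa}}\le R_T\le \frac{C\log\log T}{\sqrt{\log T}},\qquad 
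e^{-C\sqrt{\log T}}\le \mathsf P\{\Delta_T>u\}\le e^{-c\sqrt{\log T}},$$
with constants $c,C,\kappa\in(0,\infty)$.

The method comes from Kujala's analysis [9] of myopic information maximization in parametric estimation. He bounds the greedy gain from both sides. A finite partition of the parameter space shows that the gain becomes small, and a small gain forces the posterior to concentrate [9, Lemmas 2.1 and 2.3]. The main mode keeps the gain above $c/t$ [9, Lemma 4.7], and secondary modes receive trials only while they can compete with this level. In his setting, this leaves them a weight of about $1/t$. For the knowledge gradient, the same competition leaves them a weight of about $\exp(-\sqrt{\log t})$.

The difference is caused by the very small value of a single weak observation, a phenomenon known from Radner and Stiglitz [13] and Frazier and Powell [4]. We must also show that the many trials spent on the main mode reveal little about the others. This is a form of the screening effect in kriging (Stein [17]), and we prove it by Caccioppoli's cutoff method (see [7]).

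Section 2 proves the upper bounds. Section 3 describes where the strategy can place its trials, and Section 4 derives the lower bounds. Section 5 gives examples, and Section 6 discusses what remains open. Standard tools are collected in the Appendix.

### 1.1. Preliminaries

The process $f$ is centered, has continuous paths, and is independent of the noise. Its covariance satisfies $k(x,x)\le1$. Let $\mathcal F_t$ be generated by the first $t$ observations and by any independent randomization used to choose $X_1,\dots,X_{t+1}$. The subscript $t$ indicates conditioning on $\mathcal F_t$, and all maximizers are chosen measurably.

Given $\mathcal F_t$, the process is Gaussian, with mean $\mu_t$ and covariance $k_t$ given by the same formulas as for a fixed design. In particular, posterior variances never increase. With $s_t(x)=(\sigma^2+k_t(x,x))^{1/2}$, we have
$$\mu_{t+1}=\mu_t+\xi_{t+1}\,k_t(X_{t+1},\cdot)/s_t(X_{t+1}),\tag{1.1}$$
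where the innovation $\xi_{t+1}$ is standard normal and independent of $\mathcal F_t$. Put
$$g_t(y)=\mu_t(\hat x_t)-\mu_t(y),\qquad \varphi_{t,y}(x)=k_t(y,x)-k_t(\hat x_t,x),\qquad a_t(y,x)=\frac{\varphi_{t,y}(x)}{s_t(x)} .$$
Then, for a standard normal $\xi$,
$$\mathrm{KG}_t(x)=\mathrm E\max_{y\in\mathsf X}\big(\xi a_t(y,x)-g_t(y)\big).$$
Keeping only the points $y$ and $\hat x_t$ in the maximum gives, when $a_t(y,x)\ne0$,
$$\mathrm{KG}_t(x)\ge|a_t(y,x)|\,\Psi\Big(\frac{g_t(y)}{|a_t(y,x)|}\Big),\qquad \Psi(w):=\mathrm E(\xi-w)_+\ge ce^{-w^2}\quad(w\ge0).\tag{1.2}$$

The posterior expected regret $r_t=\mathrm E_t\max f-\max\mu_t$ is a nonnegative supermartingale, and $R_t=\mathrm E\,r_t$. No other way of reporting a point has smaller expected regret than $\hat x_t$.

We write $B(x,b)$ for a closed ball and $\|\cdot\|_\infty$ for the supremum norm on $\mathsf X$. The positive constants $c,C$ may change from line to line. They may depend on the model and the strategy, but not on time, on the data, or on the parameters $\lambda,\delta$ below.

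## 2. Rate of consistency

The upper bounds need two conditions:

- **C1.** For some $\alpha\in(0,1]$, $\ \mathrm E(f(x)-f(y))^2\le C|x-y|^{2\alpha}$ for all $x,y\in\mathsf X$.
- **C2.** For some $\gamma\in(0,1]$ and $n_0\ge0$, $\ \mathrm{KG}_t(X_{t+1})\ge\gamma\sup_x\mathrm{KG}_t(x)$ for all $t\ge n_0$.

**Remark 2.1.** Condition C2 is the analogue of condition C4 in [9]. It allows an arbitrary initial design and approximate maximization over $x$. It also covers maximization of the gain divided by a cost that is bounded away from zero and infinity. Our lower bounds apply to all these variants.

For $\lambda\ge1$, define the stopping time
$$\tau_\lambda=\min\{t\ge n_0:\ \mathrm{KG}_t(X_{t+1})\le\gamma e^{-\lambda^2}\}.$$
It is nondecreasing in $\lambda$.

**Lemma 2.1.** *Under C1, $\tau_\lambda\le n_0+\exp(C\lambda^2)$ for every sequence of observations.*

*Proof.* The Cauchy–Schwarz inequality gives $|\varphi_{t,y}(x)|\le2k_t(x,x)^{1/2}$, and so $\mathrm{KG}_t(x)\le2k_t(x,x)^{1/2}/\sigma$. Hence every $t$ with $n_0\le t<\tau_\lambda$ satisfies $k_t(X_{t+1},X_{t+1})>\epsilon^2$, where $\epsilon=\sigma\gamma e^{-\lambda^2}/2$.

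Cut $\mathsf X$ into at most $C(1+\epsilon^{-d/\alpha})$ cubes on each of which $\mathrm E(f(x)-f(y))^2\le\epsilon^2/2$. Suppose a cube contains at least $2\sigma^2/\epsilon^2$ placements. For that fixed design, the average of these observations predicts $f$ anywhere in the cube with mean square error at most $\epsilon^2$. The posterior variance in the cube is then at most $\epsilon^2$. So each cube accounts for at most $1+2\sigma^2/\epsilon^2$ of the indices $t$ above. ∎

**Lemma 2.2.** *Under C1 and C2, at $\tau=\tau_\lambda$ we have, for all $x,y\in\mathsf X$,*
$$|\varphi_{\tau,y}(x)|\le\frac C\lambda\Big(g_\tau(y)+\frac1\lambda\Big).$$
*A bound of the same form holds for $\operatorname{Var}_\tau(f(y)-f(\hat x_\tau))$.*

*Proof.* By C2, $\sup_x\mathrm{KG}_\tau(x)\le e^{-\lambda^2}$. Let $a=|a_\tau(y,x)|$. If $a>2g_\tau(y)/\lambda$, then (1.2) gives $cae^{-\lambda^2/4}\le e^{-\lambda^2}$, so $a\le C\lambda^{-2}$. This proves the first bound. The variance equals $\varphi_{\tau,y}(y)-\varphi_{\tau,y}(\hat x_\tau)$. ∎

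**Lemma 2.3.** *Assume C1 and C2. Let $\tau=\tau_\lambda$ and*
$$e(y)=(f-\mu_\tau)(y)-(f-\mu_\tau)(\hat x_\tau),\qquad W=\max_y\big(|e(y)|-g_\tau(y)/2\big)\ge0 .$$
*Then*
$$\mathrm E_\tau\exp(c\lambda W)\le C\lambda^C,\qquad \mathrm E_\tau\|e\|_\infty\le C(1+\|g_\tau\|_\infty)^{1/2}\lambda^{-1/3}.$$

*Proof.* By Theorem A.1, the Hölder seminorm of $e$ of order $\alpha/2$ has posterior mean at most $C$. We can therefore cut $\mathsf X$ into at most $C\lambda^C$ cubes so that the largest oscillation $\Omega$ of $e$ within a cube has $\mathrm E_\tau\Omega\le1/\lambda$. Theorem A.1 then gives $\mathrm E_\tau\exp(\lambda\Omega)\le C$.

In each cube $Q$, let $y_Q$ minimize $g_\tau$. Then
$$W\le\Omega+\max_Q\big(|e(y_Q)|-g_\tau(y_Q)/2\big).$$
By Lemma 2.2, for a small enough fixed $c_1>0$ and every $y$,
$$\mathrm E_\tau\exp\big(c_1\lambda(|e(y)|-g_\tau(y)/2)\big)\le2\exp\big(Cc_1^2(\lambda g_\tau(y)+1)-c_1\lambda g_\tau(y)/2\big)\le C .$$
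Summing over the cubes and using the Cauchy–Schwarz inequality proves the first bound.

For the second, $\|e\|_\infty\le\Omega+\max_Q|e(y_Q)|$. The maximum is over at most $C\lambda^C$ centered normal variables with variances at most $C(1+\|g_\tau\|_\infty)/\lambda$. Its mean is at most $C((1+\|g_\tau\|_\infty)\log(2\lambda)/\lambda)^{1/2}$. ∎

**Theorem 2.1 (Rate of consistency).** *Under C1 and C2, for all large $T$ and all $u>0$,*
$$\mathsf P\{\Delta_T>u\}\le C(\log T)^C\exp\big(-cu\sqrt{\log T}\big),\qquad R_T\le\frac{C\log\log T}{\sqrt{\log T}} .$$

*Proof.* By Lemma 2.1, we can take $\lambda=c\sqrt{\log T}$ with $\tau=\tau_\lambda\le T$. Let $e$ and $W$ be as in Lemma 2.3. For every $y$,
$$f(y)-f(\hat x_\tau)=e(y)-g_\tau(y),\qquad \mu_T(y)-\mu_T(\hat x_\tau)=\mathrm E_Te(y)-g_\tau(y).$$
The first identity gives $\max f-f(\hat x_\tau)\le W$.

Take $y=\hat x_T$. The second expression is then nonnegative, so $g_\tau(y)\le g_\tau(y)/2+\mathrm E_TW$. Hence
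$$f(\hat x_\tau)-f(y)\le\tfrac32g_\tau(y)+W\le3\mathrm E_TW+W .$$
Thus $\Delta_T\le2W+3\mathrm E_TW$. By convexity and Lemma 2.3, $\mathrm E\exp(c\lambda\Delta_T)\le C\lambda^C$. Markov's and Jensen's inequalities give the two statements. ∎

## 3. Placement of trials

From here on we assume C2 together with:

- **M1.** The process $f$ is the restriction to $\mathsf X$ of a Matérn field of smoothness $\nu>1$. That is, the field is stationary on $\mathbb R^d$, has unit variance, and has spectral density proportional to $(\vartheta^2+|\omega|^2)^{-s}$, where $\vartheta>0$ and $s=\nu+d/2$.

We use some standard facts about this prior (see [1, 16]). Condition C1 holds with $\alpha=1$. The covariance is a smooth function of $|x-y|>0$ with strictly negative derivative. The reproducing kernel Hilbert space $H$ is the Sobolev space $H^s(\mathbb R^d)$, with
$$\langle u,w\rangle_H=\int\overline{\hat u(\omega)}\,\hat w(\omega)\,m(\omega)\,d\omega,\qquad m(\omega)=\mathrm{const}\cdot(\vartheta^2+|\omega|^2)^s .$$
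If $j$ is an integer, $0<\beta<1$ and $j+\beta<\nu$, then the paths lie in $C^{j,\beta}(\mathsf X)$ and $H$ embeds continuously in $C^{j,\beta}(\mathbb R^d)$.

Define
$$\langle u,w\rangle_t=\langle u,w\rangle_H+\sigma^{-2}\sum_{i\le t}u(X_i)w(X_i),$$
with corresponding norm $\|\cdot\|_t$. Let $\ell$ be a finite linear combination of point evaluations, and let $\varphi(x)=\operatorname{Cov}_t(\ell(f),f(x))$ for $x\in\mathbb R^d$. The formula for $k_t$ says that
$$\varphi(x)=\operatorname{Cov}(\ell(f),f(x))-\sigma^{-2}\sum_{i\le t}\varphi(X_i)k(X_i,x).$$
Hence, for all $\psi\in H$,
$$\langle\varphi,\psi\rangle_t=\ell(\psi),\qquad \|\varphi\|_t^2=\operatorname{Var}_t\ell(f),\qquad \ell(\psi)^2\le\|\psi\|_t^2\operatorname{Var}_t\ell(f).\tag{3.1}$$

Fix $p,q\in\mathsf X$ and $r>0$ such that $B(p,5r)$ and $B(q,5r)$ are disjoint subsets of $\mathsf X$. Put $U=B(p,r)$ and $U'=B(q,r)$. Let $N_t(x,b)$ be the number of $i\le t$ with $X_i\in B(x,b)$.

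The first lemma shows that each trial is nearly the best one for estimating a single difference $f(y)-f(\hat x_t)$.

**Lemma 3.1.** *Let $t\ge n_0$ and $\lambda\ge1$, and suppose that $\mathrm{KG}_t(X_{t+1})>\gamma e^{-\lambda^2}$. Then there is $y\in\mathsf X$ such that $\varphi=\varphi_{t,y}$ and $h=\|\varphi\|_\infty$ satisfy*
$$h>0,\qquad |\varphi(X_{t+1})|\ge ch,\qquad g_t(y)\le C\lambda h .$$

*Proof.* Choose $z\ge0$ and $y\in\mathsf X$ to maximize
$$\big(z|a_t(y,X_{t+1})|-g_t(y)\big)e^{-z^2/4},$$
and put $a=|a_t(y,X_{t+1})|$. Since $\mathrm E\exp(\xi^2/4)=\sqrt2$,
$$\gamma e^{-\lambda^2}<\mathrm{KG}_t(X_{t+1})\le\sqrt2\,(za-g_t(y))e^{-z^2/4}\le Cae^{-z^2/8}.$$
It follows that $a>0$ and $g_t(y)\le za$. As $a\le2/\sigma$, it also follows that $z\le C\lambda$. Thus $g_t(y)\le C\lambda h$.

Suppose that $|a_t(y,x)|=La$ for some $x\in\mathsf X$ and $L\ge4$. By (1.2),
$$\mathrm{KG}_t(x)\ge La\Psi(z/4)\ge cLae^{-z^2/16}.$$
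Comparing with the previous display and using C2 gives $L\le C$. Since $\sigma^2\le s_t^2\le\sigma^2+1$, we obtain $h\le C|\varphi(X_{t+1})|$. ∎

**Lemma 3.2.** *In the situation of Lemma 3.1, $N_t(X_{t+1},ch^{1/(2\nu)})\le C/h$.*

*Proof.* By (3.1), $\|\varphi\|_t^2=\varphi(y)-\varphi(\hat x_t)\le2h$. Also $h\le2$. Let $b=\epsilon h^{1/(2\nu)}$ for a small constant $\epsilon$. Let $Q\subset\mathsf X$ be a cube of side $b$ containing $\mathsf X\cap B(X_{t+1},b/2)$.

Split $\varphi$ at the frequency $|\omega|=1/b$ and apply the Cauchy–Schwarz inequality to each part. The high-frequency part is bounded by $Cb^\nu\|\varphi\|_H$. The derivatives of order $j=\lfloor\nu\rfloor+1$ of the low-frequency part are bounded by $Cb^{\nu-j}\|\varphi\|_H$. So there is a polynomial $P$ of degree less than $j$ with
$$|\varphi-P|\le Cb^\nu h^{1/2}=C\epsilon^\nu h\quad\text{on }Q .$$

Then $|P|\le2h$ on $Q$. Equivalence of norms on polynomials gives $|\nabla P|\le Ch/b$ there. Hence $\varphi$ varies by at most $C(\epsilon^\nu+\epsilon)h$ on $\mathsf X\cap B(X_{t+1},\epsilon b)$. For small $\epsilon$, we get $|\varphi|\ge ch$ on this set. Each placement in it contributes at least $ch^2$ to $\|\varphi\|_t^2\le2h$. ∎

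This bound is weak when $h$ is tiny, as happens on trials that refine the location of the main mode. The next lemma covers those trials.

**Lemma 3.3 (Screening).** *In the situation of Lemma 3.1, suppose that $y,\hat x_t\in U$ and $X_{t+1}\notin B(p,4r)$. Then $N_t(X_{t+1},c)\le C$.*

*Proof.* Let $r_j=r(1+2^{1-j})$ for $j\ge0$. Choose smooth functions $0\le\chi_j\le1$ that vanish on $B(p,(r_j+r_{j+1})/2)$ and equal $1$ outside $B(p,r_j)$, with derivatives of order $i$ bounded by $C_i2^{ij}$. Put
$$E_j=\max\{1,\ \|\chi_j\varphi\|_t/h\}.$$
We show that $E_0\le C$.

Fix $j$, and write $\chi=\chi_j$, $w=\chi_{j+1}\varphi$ and $u=\varphi-w$. Then $\chi\varphi=\chi w$. The function $\chi^2w$ vanishes on $U$, so (3.1) gives $\langle\varphi,\chi^2w\rangle_t=0$. This can be rewritten as
$$\|\chi\varphi\|_t^2=\mathcal B(w,w)-\langle u,\chi^2w\rangle_H,\qquad \mathcal B(v,v'):=\langle\chi v,\chi v'\rangle_H-\langle v,\chi^2v'\rangle_H .\tag{3.2}$$

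The function $u$ is supported in $B(p,3r)\subset\mathsf X$, so $\|u\|_{L^2}\le Ch$. Its support is at distance at least $r2^{-j-1}$ from that of $\chi$. By Theorem A.4,
$$|\langle u,\chi^2w\rangle_H|\le C^{j+1}h\|w\|_H .$$

Next, fix a smooth function $0\le\zeta\le1$ that equals $1$ on $B(p,4r)$ and is supported in $B(p,5r)$. Put $w_1=\zeta w$ and $w_2=w-w_1$. As $\chi=1$ on the support of $w_2$, we have $\mathcal B(w_2,w_2)=0$. Therefore Theorem A.4 gives
$$|\mathcal B(w,w)|=|\mathcal B(w_1,w)+\mathcal B(w_2,w_1)|\le C^{j+1}\|w_1\|_{H^{s-1}}\|w\|_H .$$
Here $\|w_1\|_{L^2}\le Ch$, since $w_1$ is supported in $\mathsf X$. Hölder's inequality on the Fourier side yields
$$\|w_1\|_{H^{s-1}}\le Ch^{1/s}\|w\|_H^{1-1/s}.$$

Substituting in (3.2), we obtain
$$E_j\le C^{j+1}E_{j+1}^{\theta},\qquad \theta=1-\frac1{2s}<1 .$$
Theorem A.4 also gives $E_j\le C^{j+1}(1+\|\varphi\|_t/h)$, so $\theta^j\log E_j\to0$. Iterating,
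$$\log E_0\le\sum_{j\ge0}\theta^j(j+1)\log C<\infty,$$
and this bound does not depend on the design.

Thus $\|\chi_0\varphi\|_t\le Ch$. In particular, $\chi_0\varphi$ has Lipschitz constant at most $Ch$. It coincides with $\varphi$ on $B(X_{t+1},r)$, so $|\chi_0\varphi|\ge ch$ on a ball of fixed radius about $X_{t+1}$. Each placement in this ball contributes at least $ch^2$ to $\|\chi_0\varphi\|_t^2\le Ch^2$. ∎

**Theorem 3.1 (Residual variance).** *Let $n\ge n_0$, $\lambda\ge1$ and $0<\delta\le1$. Consider any history of length $T\ge n$ on which, for all $n\le t<T$,*
$$\mathrm{KG}_t(X_{t+1})>\gamma e^{-\lambda^2}\qquad\text{and}\qquad g_t\ge\delta\ \text{ on }\mathsf X\setminus U .$$
*Then, for all $x\in U$ and $x'\in U'$,*
$$\operatorname{Var}_T\big(f(x)-f(x')\big)\ge\frac{c}{n+\lambda/\delta}.$$

*Proof.* Put $v=\delta/\lambda$ and $b=rv^{1/(2\nu)}$. Consider $n\le t<T$ with $X_{t+1}\in B(x',b)$, and let $y,h$ be given by Lemma 3.1. Note that $\hat x_t\in U$. If $y\in U$, Lemma 3.3 applies. Otherwise $h\ge cv$, and Lemma 3.2 applies. In both cases,
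$$N_t(X_{t+1},cb)\le C/v .$$
Cover $B(x',b)$ by a bounded number of sets of diameter $cb$, and apply this bound to the last such trial in each set. We get $N_T(x',b)\le n+C/v$.

Fix a smooth $\psi_0$ supported in the unit ball with $|\psi_0|\le\psi_0(0)=1$, and let $\psi=\psi_0((\cdot-x')/b)$. By scaling, $\|\psi\|_H^2\le Cb^{-2\nu}\le C/v$. Hence $\|\psi\|_T^2\le C(n+1/v)$. Since $\psi(x')=1$ and $\psi(x)=0$, the statement follows from (3.1). ∎

## 4. Asymptotic suboptimality

We continue to assume M1 and C2.

We begin with an informal account, which is not used in the proofs. An interior maximum of a smooth posterior mean moves slightly after each informative trial, and this always offers a polynomially small gain. Now suppose that a secondary mode lies $g$ below the main one and has posterior variance $v$. One trial shifts its estimate by about $v/\sigma$, so the gain it offers is roughly $\exp(-\sigma^2g^2/(2v^2))$. It therefore stops receiving trials once $v$ is of order $g/\sqrt{\log t}$. At that point, the probability that it is in fact the higher mode is about $\exp(-g\sqrt{\log t})$.

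For fixed $g$, this suggests the error probability. The expected regret should be driven by much smaller $g$, for which the two modes are nearly tied.

### 4.1. Error probability

**Lemma 4.1.** *Suppose that $\hat x_t\in U$ and that $|\nabla\mu_t(x)-\nabla\mu_t(x')|\le M|x-x'|^\beta$ on $\mathsf X$, where $0<\beta\le1$. Then*
$$\sup_x\mathrm{KG}_t(x)\ge c_{M,\beta}(1+t)^{-1-1/\beta}.$$

*Proof.* Let $\psi=k(q,\cdot)$. This function is smooth and has nonvanishing gradient on $B(p,2r)$. So for every $b\le c$ there is $y\in\mathsf X$ with $|y-\hat x_t|=b$ and $\psi(y)-\psi(\hat x_t)\ge cb$. With $\varphi=\varphi_{t,y}$, identity (3.1) gives
$$cb\le\langle\varphi,\psi\rangle_t=\varphi(q)+\sigma^{-2}\sum_{i\le t}\varphi(X_i)k(q,X_i)\le(1+t/\sigma^2)\|\varphi\|_\infty .$$
Hence $|a_t(y,x)|\ge cb/(1+t)$ for some $x$.

Since $\nabla\mu_t(\hat x_t)=0$, we have $g_t(y)\le Mb^{1+\beta}$. Take $b$ to be a small multiple of $(1+t)^{-1/\beta}$. Then $g_t(y)\le|a_t(y,x)|$, and (1.2) gives the result. ∎

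**Theorem 4.1 (Error probability).** *Under M1 and C2, for every $u>0$ there are $c_u,C_u>0$ such that, for all large $T$,*
$$\exp\big(-C_u\sqrt{\log T}\big)\le\mathsf P\{\Delta_T>u\}\le\exp\big(-c_u\sqrt{\log T}\big).$$

*Proof.* The upper bound follows from Theorem 2.1. For the lower bound, let $F$ be smooth and supported in $U$, with $F(p)=1$. By Theorem A.2,
$$p_0:=\mathsf P\{\|f-F\|_\infty<1/8\}>0 .$$

Let $e$ be as in Lemma 2.3. For $t\ge\tau_\lambda$, the function $f-\mu_t$ differs from $e-\mathrm E_te$ by a constant. Moreover, $\mathrm E\|e\|_\infty\to0$ as $\lambda\to\infty$, because $\mathrm E\|g_{\tau_\lambda}\|_\infty\le2\mathrm E\|f\|_\infty$. Doob's inequality and Lemma 2.1 therefore give a fixed $n\ge n_0$ such that, outside an event of probability $p_0/4$, the oscillation of $f-\mu_t$ is at most $1/4$ for all $t\ge n$.

Fix $0<\beta<\min\{1,\nu-1\}$. Doob's inequality also gives $M$ such that $\sup_t\|\mu_t\|_{C^{1,\beta}}\le M$ outside an event of probability $p_0/4$. Consequently, the $\mathcal F_T$-measurable event
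$$A_T=\big\{g_t\ge1/2\text{ on }\mathsf X\setminus U\text{ and }\|\mu_t\|_{C^{1,\beta}}\le M\text{ for all }n\le t\le T\big\}$$
has probability at least $p_0/2$.

On $A_T$, Lemma 4.1 and C2 show that Theorem 3.1 applies with $\delta=1/2$ and $\lambda=C\sqrt{\log T}$. So the posterior law of $f(q)-f(\hat x_T)$ is normal with mean at least $-2M$ and variance at least $c/\sqrt{\log T}$. It exceeds $u$ with probability at least $\exp(-C_u\sqrt{\log T})$. ∎

### 4.2. Expected regret

In this subsection, $\nu>2$. Fix $0<\beta<\min\{1,\nu-2\}$, and write
$$\|w\|_*=\|\nabla w\|_\infty+\|\nabla^2w\|_\infty .$$
Choose a smooth, compactly supported $F$ that equals $1-|x-p|^2$ on $U$, equals $1-|x-q|^2$ on $U'$, and is at most $1-r^2$ elsewhere. Define the convex sets and the gap
$$\mathcal N(\rho)=\{\mu\in C^2(\mathsf X):\|\mu-F\|_*\le\rho\},\qquad \Gamma(\mu)=\max_U\mu-\max_{U'}\mu .$$
We have $|\Gamma(\mu)-\Gamma(\mu')|\le\sqrt d\,\|\mu-\mu'\|_*$.

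Fix $\rho>0$ so small that every $\mu\in\mathcal N(\rho)$ has these properties:

- Its Hessian is at most $-I$ on $U\cup U'$.
- Its maxima over $U$ and $U'$ are attained at interior points of these balls.
- Outside $U\cup U'$, it lies below both maxima.

If $\mu_t\in\mathcal N(\rho)$, we call the two maximizers $p_t$ and $q_t$. If also $\Gamma(\mu_t)>0$, then $\hat x_t=p_t$ and $g_t\ge\Gamma(\mu_t)$ outside $U$.

We construct an event on which the gap shrinks geometrically while $U$ stays in the lead. The first lemma provides a starting point.

**Lemma 4.2.** *There is $n_1>n_0$ such that, for all sufficiently small $\delta>0$,*
$$\mathsf P\{\mu_{n_1}\in\mathcal N(\rho/4),\ 2\delta<\Gamma(\mu_{n_1})<3\delta\}>0 .$$

*Proof.* Choose a smooth, compactly supported $0\le F_1\le1$ that equals $1$ on $U$ and $0$ on $U'$. For integers $t_2>t_1\ge\max\{n_0,1\}$, let
$$F^\circ=\begin{cases}F+F_1/t_1,&\Gamma(\mu_{t_1})\le0,\\ F-F_1/t_1,&\Gamma(\mu_{t_1})>0.\end{cases}$$
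Consider the event that $|Y_i-F(X_i)|\le1/i$ for $i\le t_1$, and $|Y_i-F^\circ(X_i)|\le1/i$ for $t_1<i\le t_2$. It has positive probability, since each observation has a positive conditional density.

On this event, the numbers $d_i=Y_i-F^\circ(X_i)$ satisfy $\sum_{i\le t_2}d_i^2\le9$. The posterior mean satisfies $\langle\mu_t,\psi\rangle_t=\sigma^{-2}\sum_{i\le t}Y_i\psi(X_i)$ for all $\psi\in H$. Hence
$$\langle\mu_t-F^\circ,\psi\rangle_t=\sigma^{-2}\sum_{i\le t}d_i\psi(X_i)-\langle F^\circ,\psi\rangle_H .$$
So $\|\mu_t-F^\circ\|_t\le C$ for all $t\le t_2$, with $C$ independent of $t_1$ and $t_2$.

In particular, $g_t$ is bounded. By Lemma 2.2, $\operatorname{Var}_t(f(x)-f(y))\le C/\lambda$ for all $x,y$ whenever $\tau_\lambda\le t\le t_2$. By (3.1), the oscillation of $\mu_t-F^\circ$ on $\mathsf X$ is then at most $C\lambda^{-1/2}$, while its $C^{2,\beta}$ norm is bounded. Theorem A.3 and Lemma 2.1 yield
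$$\|\mu_t-F^\circ\|_*\le\epsilon_t\qquad(t\le t_2),$$
where $\epsilon_t\to0$ is a deterministic sequence that does not depend on $t_1$ or $t_2$.

Choose $t_1$ so large that $\mu_t\in\mathcal N(\rho/4)$ for $t_1\le t\le t_2$. Then choose $t_2$ with $\sqrt d\,\epsilon_{t_2}<1/t_1$. Since $\Gamma(F^\circ)=\pm1/t_1$, exactly one of $\Gamma(\mu_{t_1})$ and $\Gamma(\mu_{t_2})$ is positive. So there are $n_1>n_0$ and $\delta_*>0$ such that the following event has positive probability: both $\mu_{n_1-1}$ and $\mu_{n_1}$ lie in $\mathcal N(\rho/4)$, one has gap at most $0$, and the other has gap at least $\delta_*$.

On this event, vary the innovation $\xi_{n_1}$ between $0$ and its realized value. By (1.1), $\mu_{n_1}$ then traces a segment in $\mathcal N(\rho/4)$, along which $\Gamma$ is continuous. If $3\delta<\delta_*$, a nonempty open set of innovations gives $2\delta<\Gamma<3\delta$. This set has positive conditional probability given $\mathcal F_{n_1-1}$. ∎

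Condition C2 remains true when $n_0$ is increased. We now replace $n_0$ by $n_1$, also in the definition of $\tau_\lambda$.

The next lemma shows that the two maximizers move too little to affect the gap at its current scale.

**Lemma 4.3.** *There is $\eta>0$ with the following property. Fix $K\ge1$, let $\lambda$ be large, and put $\delta=1/\lambda$ and $\tau=\tau_\lambda$. Suppose that $\mu_\tau\in\mathcal N(\rho)$ and $0<\Gamma(\mu_\tau)\le K\delta$. Then, with $\mathsf P_\tau$-probability at least $1-C_K\delta^\eta$, for all $t\ge\tau$,*
$$\|\mu_t-\mu_\tau\|_*\le\delta^\eta,\qquad |\nabla\mu_t(p_\tau)|^2+|\nabla\mu_t(q_\tau)|^2\le\delta^{1+\eta}.\tag{4.1}$$

*Proof.* Let $e$ be as in Lemma 2.3. The function $g_\tau$ is bounded, and $\mathrm E_\tau\|e\|_{C^{2,\beta}}\le C$ by Theorem A.1. So Lemma 2.3, Theorem A.3 and Hölder's inequality give
$$\mathrm E_\tau\|e\|_*\le C\delta^{4\eta}$$
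for some fixed $\eta\in(0,1/8)$. As $e$ is Gaussian, its second derivatives have posterior standard deviations at most $C\delta^{4\eta}$.

Let $z\in\{p_\tau,q_\tau\}$, let $v$ be a coordinate vector, and put $D_b=(e(z+bv)-e(z))/b$. Take $b=\delta^{1/2}$ and $b'=\delta^{1/2-2\eta}$. By Taylor's formula, both $D_b$ and $D_{b'}$ differ from $\partial_ve(z)$ by variables with standard deviation at most $C\delta^{1/2+2\eta}$.

Since $\nabla\mu_\tau(z)=0$, both $g_\tau(z)$ and $g_\tau(z+bv)$ are at most $C_K\delta$. Lemma 2.2 gives $|\operatorname{Cov}_\tau(D_b,f(x))|\le C_K\delta^{3/2}$ for every $x\in\mathsf X$. Hence
$$|\operatorname{Cov}_\tau(D_b,D_{b'})|\le C_K\delta^{3/2}/b'=C_K\delta^{1+2\eta}.$$
Now use the identity
$$\operatorname{Var}_\tau(D_b+D_{b'})=4\operatorname{Cov}_\tau(D_b,D_{b'})+\operatorname{Var}_\tau(D_b-D_{b'}).$$
It gives $\operatorname{Var}_\tau\partial_ve(z)\le C_K\delta^{1+2\eta}$.

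Finally, $\mu_t-\mu_\tau$ equals $\mathrm E_te$ up to a constant. Doob's inequality, applied to $\mathrm E_t\|e\|_*$ and to $\mathrm E_t|\nabla e(z)|^2$, proves (4.1). ∎

For constants $K\ge8$ and $\lambda_0$ to be chosen, put
$$\lambda_j=K^{2j}\lambda_0,\qquad \delta_j=1/\lambda_j,\qquad \tau(j)=\tau_{\lambda_j},\qquad \rho_j=\rho/2+\sum_{i<j}\delta_i^\eta .$$
We take $\lambda_0$ so large that $\lambda_0^2\ge n_0$ and $\rho_j\le\rho$ for all $j$. Let $S_j\in\mathcal F_{\tau(j)}$ be the event that
$$\mu_t\in\mathcal N(\rho_j)\ \text{ and }\ \Gamma(\mu_t)\ge\delta_j\quad\text{for all }n_0\le t\le\tau(j),\qquad\text{and}\qquad\Gamma(\mu_{\tau(j)})\le K\delta_j .$$
On $S_j$, the difference $D=f(p_{\tau(j)})-f(q_{\tau(j)})$ has a normal posterior law at time $\tau(j)$. By Theorem 3.1 and Lemma 2.2, its mean $M$ and variance $V$ satisfy
$$\delta_j\le M\le K\delta_j,\qquad c\delta_j^2\le V\le C\delta_jM .\tag{4.2}$$
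Here, and in the next proof, $c$ and $C$ do not depend on $K$ or $\lambda_0$.

**Lemma 4.4.** *One can choose $K$, $\lambda_0$ and $c_*\in(0,1)$ so that $\mathsf P(S_0)>0$ and $\mathsf P(S_{j+1})\ge c_*\mathsf P(S_j)$ for all $j\ge0$.*

*Proof.* We first treat $S_0$. Let $\lambda_0$ be large and apply Lemma 4.2 with $\delta=\delta_0$. By (3.1), $\|k_t(x,\cdot)\|_H\le1$. So (1.1) gives $\|\mu_{t+1}-\mu_t\|_*\le C|\xi_{t+1}|$. By Lemma 2.1, $\tau(0)$ has a deterministic upper bound. With positive conditional probability, all innovations after time $n_0$ and up to this bound are so small that $\mu_t$ stays in $\mathcal N(\rho/2)$ and its gap stays in $[\delta_0,4\delta_0]$. Thus $\mathsf P(S_0)>0$.

Now condition on a history in $S_j$. Write $\tau=\tau(j)$, $\tau'=\tau(j+1)$, $\delta=\delta_j$ and $\delta'=\delta/K^2$. Let $D,M,V$ be as in (4.2), and put $M_t=\mathrm E_tD$. Let $\pi$ be the $N(M,V)$ density, and let $w_0=\delta'\pi(2\delta')$.

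Let $A\in\mathcal F_{\tau'}$ be the event that (4.1) holds for $\tau\le t\le\tau'$. On $A$, we have $\mu_t\in\mathcal N(\rho_{j+1})$ for these $t$. Strong concavity gives, for large $\lambda_0$,
$$0\le\max_U\mu_t-\mu_t(p_\tau)\le\delta',\qquad 0\le\max_{U'}\mu_t-\mu_t(q_\tau)\le\delta' .\tag{4.3}$$
In particular, $|\Gamma(\mu_t)-M_t|\le\delta'$. Define
$$A_1=\{M_t>2\delta'\text{ for }\tau\le t\le\tau'\},\qquad A_2=\{M_{\tau'}>(K-1)\delta'\}.$$
Then $S_{j+1}$ occurs on $(A\cap A_1)\setminus A_2$.

We bound the probability of $A_1$ by reflection. Let $J=[2\delta',3\delta']$ and $J^-=[\delta',2\delta']$. The bounded martingale
$$Z_t=\mathsf P_t\{D\in J\}-\mathsf P_t\{D\in J^-\}$$
is nonpositive whenever $M_t\le2\delta'$, because the posterior law of $D$ is normal. Stop it at the first such time or at $\tau'$, whichever comes first. This gives $\mathsf P_\tau(A_1\cap\{D\in J\})\ge Z_\tau$.

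For $0\le x\le\delta'$, we have $\pi(2\delta'+x)\ge\pi(2\delta')$. Also, by (4.2),
$$\frac{\pi(2\delta'-x)}{\pi(2\delta'+x)}=\exp\Big(-\frac{2x(M-2\delta')}V\Big)\le\exp(-cx/\delta).$$
Integrating over $x$, we obtain
$$\mathsf P_\tau(A_1\cap\{D\in J\})\ge cK^{-2}w_0 .\tag{4.4}$$

Next we remove $A_2$. On $A\cap A_2$, the gap at time $\tau'$ is positive. By (4.3), $g_{\tau'}(p_\tau)\le\delta'$ and $g_{\tau'}(q_\tau)\le M_{\tau'}+\delta'$. So Lemma 2.2 gives
$$V':=\operatorname{Var}_{\tau'}D\le C\delta'M_{\tau'} .$$
Let $\pi'$ be the posterior density of $D$ at time $\tau'$, and let $x_0=(K-4)\delta'$. For $x\in J$, we have $M_{\tau'}-x\ge\max\{x_0,M_{\tau'}/2\}$. Therefore
$$\frac{\pi'(x)}{\pi'(x+x_0)}=\exp\Big(-\frac{x_0\,(2(M_{\tau'}-x)-x_0)}{2V'}\Big)\le e^{-cK}.$$
Integrating over $x\in J$ and averaging over $\mathcal F_{\tau'}$ gives
$$\mathsf P_\tau(A\cap A_2\cap\{D\in J\})\le e^{-cK}\,\mathsf P_\tau\{D\in J+x_0\}\le e^{-cK}w_0\exp(K\delta'M/V)\le Ce^{-cK}w_0 .\tag{4.5}$$
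The last step uses (4.2) and $\delta'=\delta/K^2$.

Fix $K$ so large that the bound in (4.5) is at most half of the bound in (4.4). By (4.2), $w_0$ is at least a positive constant depending only on $K$ and the constants there. Hence Lemma 4.3 gives
$$\mathsf P_\tau(S_{j+1})\ge c_K-\mathsf P_\tau(A^c)\ge c_K-C_K\delta_0^\eta .$$
Taking $\lambda_0$ large completes the proof. ∎

**Theorem 4.2 (Logarithmic regret rate).** *Assume M1 with $\nu>2$, and C2. There is $\kappa<\infty$ such that, for all large $T$,*
$$\frac{c}{(\log T)^\kappa}\le R_T\le\frac{C\log\log T}{\sqrt{\log T}} .$$

*Proof.* Only the lower bound remains. Fix the constants of Lemma 4.4. On $S_j$, Lemma 4.1 applies at time $\tau(j)$ with $\beta=1$, so
$$c(1+\tau(j))^{-2}\le\sup_x\mathrm{KG}_{\tau(j)}(x)\le\exp(-\lambda_j^2).$$
Let $j$ be the least index with $\lambda_j^2\ge3\log T$. For large $T$, we then have $\tau(j)\ge T$ on $S_j$, and $\lambda_j\le C\sqrt{\log T}$.

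On $S_j$, the reported point is $p_{\tau(j)}$. Thus (4.2) gives
$$r_{\tau(j)}\ge\mathrm E_{\tau(j)}(-D)_+\ge c\delta_j .$$
Since $r_t$ is a nonnegative supermartingale and $\tau(j)$ is bounded,
$$R_T\ge\mathrm E\,r_{\max\{T,\tau(j)\}}\ge c\delta_j\,\mathsf P(S_j)\ge c\,(c_*/K^2)^j .$$
As $K^{2j}\le C\sqrt{\log T}$, the right side is at least $c(\log T)^{-\kappa}$ for a constant $\kappa$. ∎

## 5. Examples

**Example 5.1 (Matérn-5/2 prior).** A common default covariance in Bayesian optimization is
$$k(x,y)=\big(1+z+z^2/3\big)e^{-z},\qquad z=\vartheta|x-y| .$$
Here $\nu=5/2$, so Theorems 4.1 and 4.2 apply for every dimension, length scale and positive noise level. For small $\epsilon$, the number of trials that the knowledge gradient strategy needs to reach $R_T\le\epsilon$ lies between
$$\exp\big(c\,\epsilon^{-1/\kappa}\big)\qquad\text{and}\qquad\exp\big(C\epsilon^{-2}\log^2(1/\epsilon)\big).$$
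The prior is correctly specified, and the lower bound holds however the final point is reported.

**Example 5.2 (Offline design).** For the same prior, cut $\mathsf X$ into $n^d$ equal cubes, where $n=\lfloor T^{1/(d+2)}\rfloor$. Divide the trials as evenly as possible among their centers. Averaging within cubes, as in Lemma 2.1, gives
$$\sup_xk_T(x,x)\le CT^{-2/(d+2)}.$$
The discretization used in Lemma 2.3 then gives $\mathrm E\|f-\mu_T\|_\infty\le CT^{-1/(d+2)}\sqrt{\log T}$. Since $\Delta_T\le2\|f-\mu_T\|_\infty$, Theorem A.1 yields
$$R_T\le CT^{-1/(d+2)}\sqrt{\log T},\qquad \mathsf P\{\Delta_T>u\}\le2\exp\big(-cu^2T^{2/(d+2)}/\log T\big).$$
This nonadaptive design reaches accuracy $\epsilon$ with a number of trials polynomial in $1/\epsilon$.

## 6. Discussion

For the knowledge gradient strategy, we have answered the rate question of Bect, Bachoc and Ginsbourger [2]. A logarithmic rate holds for every Hölder prior, and for Matérn priors with $\nu>2$ the rate is no better than logarithmic. For $\nu>1$, the logarithm of the error probability is determined up to a constant factor. On these priors, the strategy is asymptotically worse than a space-filling design.

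The failure depends on the continuum. With finitely many alternatives, all the available gains become exponentially small together, and every alternative keeps a share of the trials. On a cube, refining an interior mode always offers a polynomially small gain, and this draws the trials away from the other modes. Accordingly, our lower bounds concern the criterion in which the posterior mean is maximized over all of $\mathsf X$. They do not cover versions that restrict this inner maximum to a finite set.

Several points are not settled here. We have not determined the exact power of $\log T$ in $R_T$. For $1<\nu\le2$, our lower bound on $R_T$ is only $\exp(-C\sqrt{\log T})$, although this already excludes every polynomial rate. For $\nu\le1$ and for the squared exponential covariance, we prove only the upper bounds.

Finally, Frazier and Powell [4] proposed dividing the gain of a batch of repeated trials by the size of the batch. This has the same form as the gain-to-cost rule studied by Kujala [9]. It would be of interest to know whether it restores a polynomial rate on continuous domains.

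## Appendix: Auxiliary theorems

**Theorem A.1 (Gaussian seminorms).** *Let $e$ be a centered Gaussian process. Let $N(e)=\sup_i|\ell_i(e)|$, where the $\ell_i$ are countably many linear functionals and the $\ell_i(e)$ are jointly centered Gaussian. If $N(e)<\infty$ almost surely, then $\mathrm EN(e)<\infty$, and*
$$\mathrm E\exp\big(cN(e)^2/b^2\big)\le2\qquad\text{for every }b>0\text{ with }b\ge\mathrm EN(e),$$
*with a universal constant $c$. In our model, $\mathrm E_tN(f-\mu_t)\le\mathrm EN(f)$. Under C1, the Hölder seminorm of $f$ of order $\alpha/2$ is finite almost surely.*

*Proof.* For the first statement, see [10, Chapter 3]. The last is the Kolmogorov continuity theorem for Gaussian fields; see [1, Chapter 1]. The conditional law of $f-\mu_t$ depends only on the design. For a fixed design, $f$ is the sum of $f-\mu_t$ and the independent centered process $\mu_t$, so Jensen's inequality gives the comparison. ∎

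**Theorem A.2 (Support).** *If $F$ lies in the reproducing kernel Hilbert space of $f$, then $\mathsf P\{\|f-F\|_\infty<\epsilon\}>0$ for every $\epsilon>0$.*

*Proof.* See [3, Theorem 3.6.1]. ∎

**Theorem A.3 (Interpolation).** *For $w\in C^{2,\beta}(\mathsf X)$,*
$$\|w\|_*\le C\|w\|_\infty^{\beta/(2+\beta)}\|w\|_{C^{2,\beta}}^{2/(2+\beta)} .$$

*Proof.* On a subcube of side $b\le1$, compare $w$ with its quadratic Taylor polynomial and use equivalence of norms on polynomials. This gives $\|w\|_*\le C(b^{-2}\|w\|_\infty+b^\beta\|w\|_{C^{2,\beta}})$. Optimize over $b$. ∎

**Theorem A.4 (Cutoffs in $H$).** *Let $\chi=1-\zeta$, where $\zeta$ is real, smooth and compactly supported, and put $\Lambda=1+\int|\hat\zeta(\omega)|(1+|\omega|)^{2s}\,d\omega$. For $u,w\in H$ and $0\le j\le s$,*
$$\|\chi u\|_{H^j}\le C\Lambda\|u\|_{H^j},$$
$$|\langle\chi u,w\rangle_H-\langle u,\chi w\rangle_H|\le C\Lambda\min\big\{\|u\|_{H^{s-1}}\|w\|_H,\ \|u\|_H\|w\|_{H^{s-1}}\big\}.$$
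*If the supports of $u$ and $w$ are at distance at least $\epsilon\in(0,1]$, then*
$$|\langle u,w\rangle_H|\le C\epsilon^{-C}\|u\|_{L^2}\|w\|_{L^2}.$$

*Proof.* Write $[\omega]=1+|\omega|$. The first bound follows from $[\omega]\le[\omega-\omega'][\omega']$ and Young's convolution inequality.

The difference in the second bound is a constant multiple of
$$\iint\overline{\hat u(\omega)}\,\hat\zeta(\omega-\omega')\big(m(\omega)-m(\omega')\big)\hat w(\omega')\,d\omega\,d\omega' .$$
For $j\in\{s-1,s\}$, the mean value theorem gives
$$|m(\omega)-m(\omega')|\le C[\omega-\omega']^{2s}[\omega]^j[\omega']^{2s-1-j},$$
and Young's inequality applies again.

For the last bound, fix an integer $n>2s+d$. The derivatives of $m$ of order $n$ are integrable. So away from the origin, the inverse Fourier transform of $m$ is a function bounded by $C|x|^{-n}$. Its integral over $|x|\ge\epsilon$ is at most $C\epsilon^{d-n}$, and Young's inequality completes the proof. ∎

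## References

[1] Adler, R.J. and Taylor, J.E. (2007). *Random Fields and Geometry*. Springer.

[2] Bect, J., Bachoc, F. and Ginsbourger, D. (2019). A supermartingale approach to Gaussian process based sequential design of experiments. *Bernoulli* **25** 2883–2919.

[3] Bogachev, V.I. (1998). *Gaussian Measures*. Amer. Math. Soc.

[4] Frazier, P.I. and Powell, W.B. (2010). Paradoxes in learning and the marginal value of information. *Decision Analysis* **7** 378–403.

[5] Frazier, P.I., Powell, W.B. and Dayanik, S. (2008). A knowledge-gradient policy for sequential information collection. *SIAM J. Control Optim.* **47** 2410–2439.

[6] Frazier, P.I., Powell, W.B. and Dayanik, S. (2009). The knowledge-gradient policy for correlated normal beliefs. *INFORMS J. Comput.* **21** 599–613.

[7] Giaquinta, M. (1983). *Multiple Integrals in the Calculus of Variations and Nonlinear Elliptic Systems*. Princeton Univ. Press.

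[8] Iwazaki, S. (2025). Improved regret bounds for Gaussian process upper confidence bound in Bayesian optimization. arXiv:2506.01393.

[9] Kujala, J.V. (2016). Asymptotic optimality of myopic information-based strategies for Bayesian adaptive estimation. *Bernoulli* **22** 615–651.

[10] Ledoux, M. and Talagrand, M. (1991). *Probability in Banach Spaces*. Springer.

[11] Li, Y. and Gao, S. (2022). On the finite-time performance of the knowledge gradient algorithm. In *Proc. 39th International Conference on Machine Learning*.

[12] Mockus, J., Tiesis, V. and Žilinskas, A. (1978). The application of Bayesian methods for seeking the extremum. In *Towards Global Optimisation 2* 117–129. North-Holland.

[13] Radner, R. and Stiglitz, J.E. (1984). A nonconcavity in the value of information. In *Bayesian Models in Economic Theory* 33–52. North-Holland.

[14] Ryzhov, I.O. (2016). On the convergence rates of expected improvement methods. *Oper. Res.* **64** 1515–1528.

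[15] Scott, W., Frazier, P. and Powell, W. (2011). The correlated knowledge gradient for simulation optimization of continuous parameters using Gaussian process regression. *SIAM J. Optim.* **21** 996–1026.

[16] Stein, M.L. (1999). *Interpolation of Spatial Data*. Springer.

[17] Stein, M.L. (2002). The screening effect in kriging. *Ann. Statist.* **30** 298–323.

[18] Takeno, S. (2026). Towards regret guarantees for one-step lookahead Bayesian optimization. arXiv:2606.00956.

[19] Zheng, Y. (2026). Posterior-width UCB: Nearly tight Bayesian cumulative regret bound via sharp exploration coefficients. arXiv:2612.11358.
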